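# Exact limits of information extraction in qubit readout by sequential weak measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of weak measurements usually reveals less than the one bit stored in a qubit, however long it runs. Lema et al. observed this plateau numerically in two readout models and approximated it by a Gaussian channel with signal-to-noise ratio $\gamma$. We determine the plateaus without perturbation theory. For informationally complete measurements (Model I), we obtain the mutual information and the optimal accuracy at every detector efficiency. For a driven qubit (Model II), we obtain them at unit efficiency for every drive, at strong drive for every efficiency, and at low efficiency uniformly in the drive. Explicit bounds cover the remaining parameters. The Gaussian formula is correct to first order in $\gamma$, but at large $\gamma$ the optimal error is asymptotic to $\ln\gamma/(8\gamma)$ and is not exponentially small. We also prove that, for any repeated qubit measurement with effects $F_a$, everything recorded after step $T$ adds at most $(\sum_a\sqrt{\det F_a})^T$ bits, whatever the Hamiltonian and the noise. These results establish the conjectured scaling limit and information loss in both models.

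## 1 Introduction

A qubit is often read out by a long sequence of weak measurements. If these fail to commute with each other or with the Hamiltonian, the qubit forgets its initial state while the record is still being written. The mutual information between the initial state and the record then stops short of one bit, and no decoder can recover the difference.

Lema, Bou-Comas, Acharya, Oganesyan and Sengupta [1] studied this limit in two models. Their simulations show a scaling collapse for weak measurements, followed by a plateau at long times. They estimated the plateau by mapping the record to a Gaussian channel. The mapping is justified to first order in the efficiency and is extrapolated from there. They also conjectured that a finite correlation length of the mean dynamics forces information loss, and they left open how fast the information in the whole record converges.

In this paper we ask for the exact height of the plateau and for the time needed to reach it. We use two methods. The first is a measure of distinguishability that every qubit measurement contracts by a determinant, which controls the time. The second is to read the record backwards, which turns the height into a steady-state average for a diffusion in the Bloch ball.

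Table 1 summarizes the heights. Here $\eta$ is the efficiency, $\alpha$ the dimensionless drive, $G$ the information of the Gaussian channel, and $\Phi_D$ the explicit integral (12).

| Regime | Approximation in [1] | This paper |
|---|---|---|
| Model I, any $\eta$ | $G(\eta/2)$ | $\Phi_3(\eta/2)$ |
| Model I, $\eta=1$ | $\approx0.29$ | $1-1/(2\ln2)\approx0.279$ |
| Model II, $\eta=1$, any $\alpha$ | $G(1+\alpha^{-2})$ | Eq. (13) |
| Model II, $\alpha\to\infty$, any $\eta$ | $G(\eta)$ | $\Phi_2(\eta)$ |
| Model II, $\eta\to0$, any $\alpha$ | $G(\gamma)$ | $\Phi_1(\gamma)$ |
| Model II, $\gamma\to\infty$ | loss $\le e^{-\gamma/2}$ | loss $\sim\ln^2\gamma/(16\gamma\ln2)$ |

*Table 1. Plateau of the mutual information, in bits.*

### 1.1 Prior work

Ashhab, You and Nori [2] studied the readout fidelity of a weakly monitored qubit with a noncommuting Hamiltonian. Backward evolution of effects underlies the theory of past quantum states [3]. Ippoliti and Khemani [4] related the information in a record to an ensemble of adjoint trajectories, and our Lemma 2 is the binary form of that duality.

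The steady states that we need have appeared in other settings:

- three-axis monitoring [5];
- the purity of a rapidly driven qubit [6];
- the classical telegraph filter [7];
- the driven qubit at unit efficiency [8, 9].

We derive them in the required form but do not claim them as new. Ideal isotropic monitoring is known to converge to the spin-coherent measurement [10]. The single value $1-1/(2\ln2)$, which is the subentropy of a maximally mixed qubit [11], can be anticipated from that fact. Logarithmic error laws are known for slowly switching classical signals [7, 12], and the related excursions of quantum trajectories are called spikes [13].

The fidelity between two filters increases on average, even with imperfect detection [14]. For perfect detection, exponential rates follow from exterior powers of the Kraus operators [15, 16], which for a qubit are determinants. The Bhattacharyya rate that appears below also limits purification under lossy monitoring [17].

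To our knowledge, the following are new: the saturation bound for arbitrary imperfect qubit measurements, the scaling limit uniform in time, the general information and accuracy formulas, and the bounds and uniform asymptotics for Model II.

### 1.2 Organization of the paper

Section 2 defines the models. Section 3 treats saturation, information loss and the scaling limit. Section 4 gives the plateaus, and Section 5 gives the optimal readout accuracy. Derivations are in the appendices. All quoted numbers are values of closed formulas or standard functions.

## 2 Definitions and models

### 2.1 Quantum trajectories

An *instrument* is a finite family of completely positive maps $\mathcal E_a$ on $2\times2$ matrices whose sum preserves the trace. Its effects are $F_a=\mathcal E_a^*(\mathbb 1)$. Applied $T$ times to a state $\rho$, it produces the record $a_{1:T}$ with probability $\mathrm{Tr}[M_{a_{1:T}}\rho]$, where

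$$M_{a_{1:T}}=\mathcal E_{a_1}^*\cdots\mathcal E_{a_T}^*(\mathbb 1).\tag{1}$$

### 2.2 Weak measurement models

We use the models of [1], including their detector noise. There are $d$ measured axes, and the outcomes are the $2d$ unit vectors along them. For strength $x>0$ and efficiency $0<\eta\le1$,

$$K_c=\sqrt{\frac{\mathbb 1+\tanh x\;c\cdot\boldsymbol\sigma}{2d}},\qquad 
\mathcal E_a(\rho)=\sum_c\Big(\frac{1-\sqrt\eta}{2d}+\sqrt\eta\,\delta_{ac}\Big)K_cU\rho U^\dagger K_c .\tag{2}$$

- **Model I** measures $X$, $Y$ and $Z$, so $d=3$, and has $U=\mathbb 1$.
- **Model II** measures $Z$, so $d=1$, and has $U=e^{-i\phi X/2}$.

In units of the measurement time $\tau$, one step lasts $\Delta t=x^2/(4d)$. The scaling limit of Model II keeps $\alpha=\omega\tau/2=2\phi/x^2>0$ fixed, where $\omega$ is the precession frequency.

### 2.3 Mutual information and accuracy

Unless stated otherwise, the initial state $S$ is $\uparrow$ or $\downarrow$ with equal probability. Let $I_T=I(S;A_{1:T})$, in bits, and let $\mathcal A_T$ be the accuracy of the Bayes optimal classifier. Both are nondecreasing in $T$, with limits $I_\infty$ and $\mathcal A_\infty$. With $h$ the binary entropy, define

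$$j(z)=1-h\Big(\frac{1+z}2\Big)=\frac1{\ln2}\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)} .\tag{3}$$

Thus $j$ is increasing and convex in $z^2$, and $j(z)\le z^2$.

The plateau proposed in [1] is the information $G(\gamma)$ of the channel $\pm\sqrt\gamma+\mathcal N(0,1)$, with

$$\gamma=\eta/2\quad\text{(Model I)},\qquad \gamma=\eta\,(1+\alpha^{-2})\quad\text{(Model II)}.\tag{4}$$

It satisfies $G(\gamma)\ln2=\gamma/2-\gamma^2/4+O(\gamma^3)$ and $1-G(\gamma)\le e^{-\gamma/2}$.

## 3 Information content of the measurement record: saturation and scaling

### 3.1 Information in late measurements

Our first result does not depend on the models.

**Theorem 1.** *For any qubit instrument, any two initial states and any prior on them,*

$$0\le I_\infty-I_T\le\kappa^T,\qquad 0\le\mathcal A_\infty-\mathcal A_T\le\tfrac12\kappa^T,\qquad \kappa=\sum_a\sqrt{\det F_a}.\tag{5}$$

The proof is in Appendix A. By the arithmetic–geometric mean inequality, $\kappa<1$ unless every effect is proportional to the identity, in which case the record carries no information. For both models,

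$$\kappa=\sqrt{1-\eta\tanh^2x}.\tag{6}$$

This base is attained by Model II at $\phi=0$, so no smaller base holds for all drives.

The theorem shows that the increments $I_{T+1}-I_T$ decay exponentially, which was left open in [1]. It also separates the readout time from the correlation length $\xi$ of the mean dynamics. In Model II, $\xi$ diverges as the drive is turned off, while (6) does not change.

### 3.2 Reading the record backwards

Both models satisfy $\sum_a\mathcal E_a(\mathbb 1)=\mathbb 1$, so the adjoint maps $\mathcal E_a^*$ also form an instrument. Run that instrument from the maximally mixed state, and let $z_T$ be the $Z$ component of its Bloch vector after $T$ steps.

**Lemma 2.** *For every $T$,*

$$I_T=\mathbb E\,j(z_T),\qquad \mathcal A_T=\tfrac12+\tfrac12\mathbb E|z_T| .\tag{7}$$

*Proof.* Write $M=M_{a_{1:T}}$. By (1), the adjoint instrument produces the outcomes $a_T,\dots,a_1$ with probability $\mathrm{Tr}M/2$ and ends in the state $M/\mathrm{Tr}M$. The original experiment produces $a_{1:T}$ with the same probability. Its posterior for $\uparrow$ is $\langle\uparrow|M|\uparrow\rangle/\mathrm{Tr}M=(1+z_T)/2$. ∎

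This gives loss bounds at any measurement strength (Appendix B).

**Corollary 3.** *For all $x$ and $\eta$, Model I has $I_\infty\le\frac13$ and Model II has $I_\infty\le1-\frac14\sin^2\phi$.*

Model II has finite $\xi$ only if $\sin\phi\ne0$. The conjecture of [1] that finite $\xi$ prevents perfect recovery therefore holds in both models.

### 3.3 The scaling function

For weak measurements the adjoint trajectory becomes a diffusion started at the origin. In Model I it is

$$d\mathbf r=-4\mathbf r\,dt+2\sqrt\eta\,(\mathbb 1-\mathbf r\mathbf r^{\mathsf T})\,d\mathbf W .\tag{8}$$

In Model II it stays in the $yz$ plane and obeys

$$dz=-2\alpha y\,dt+2\sqrt\eta\,(1-z^2)\,dW,\qquad dy=(2\alpha z-2y)\,dt-2\sqrt\eta\,yz\,dW .\tag{9}$$

**Theorem 4.** *Let $f(t)=\mathbb E\,j(z_t)$. As $x\to0$ with $\eta$ and $\alpha$ fixed,*

$$\sup_{0\le T\le\infty}|I_T-f(T\Delta t)|\to0 .$$

*Moreover, $0\le f(\infty)-f(t)\le e^{-2d\eta t}$. The accuracy converges uniformly to $\frac12+\frac12\mathbb E|z_t|$ in the same sense.*

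The proof is in Appendix B. It justifies the data collapse seen in [1] and shows that the limits $x\to0$ and $T\to\infty$ commute. We write $I_*$ and $\mathcal A_*$ for the resulting plateaus.

Let $\mu$ be any weak limit point, as $t\to\infty$, of the time averages of the law of $\mathbf r_s$ over $0\le s\le t$. Such a point exists because the ball is compact. Write $\langle\cdot\rangle$ for averages under $\mu$ and $\mathcal L$ for the generator. Dynkin's formula and Theorem 4 give

$$\langle\mathcal Lg\rangle=0\ \ \text{for all }g\in C^2,\qquad I_*=\langle j(z)\rangle,\qquad \mathcal A_*=\tfrac12+\tfrac12\langle|z|\rangle .\tag{10}$$

The law $\mu$ inherits the symmetries of the diffusion: all rotations in Model I, and $\mathbf r\to-\mathbf r$ in Model II.

## 4 Information content of the measurement record: exact plateaus

### 4.1 Three plateau functions

For $D=1,2,3$, put $b=\frac1{2\gamma}-\frac{D-1}2$. When $b\ge0$, define a probability density on the real line by

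$$p_D(\beta)=\frac1{N_D}\,\frac{D-1+2b\cosh^2\beta}{\cosh^{D-1}\beta}\;e^{-b\cosh^2\beta}.\tag{11}$$

In terms of the modified Bessel functions $K_0$ and $K_1$, the normalizations are

$$N_1=be^{-b/2}\big[K_0(\tfrac b2)+K_1(\tfrac b2)\big],\quad N_2=\pi\,\mathrm{erfc}\sqrt b+2\sqrt{\pi b}\,e^{-b},\quad N_3=2be^{-b/2}K_1(\tfrac b2).$$

At $b=0$ they are $N_2=\pi$ and $N_3=4$. The functions that replace $G$ are

$$\Phi_D(\gamma)=\int_{-\infty}^\infty j(\tanh\beta)\,p_D(\beta)\,d\beta .\tag{12}$$

### 4.2 Model I

**Theorem 5.** *For every $0<\eta\le1$, Model I has $I_*=\Phi_3(\eta/2)$, with $b=1/\eta-1$. At $\eta=1$ this equals $1-1/(2\ln2)$.*

The proof is in Appendix C. Laplace's method applied to (12) gives $I_*\ln2=\gamma/2-3\gamma^2/4+O(\gamma^3)$. The Gaussian formula is therefore correct at first order and too large at second order.

### 4.3 Model II at unit efficiency

**Theorem 6.** *For $\eta=1$ and every $\alpha>0$,*

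$$I_*=\frac{2}{\pi^2[J_1(\alpha)^2+Y_1(\alpha)^2]}\int_0^\infty\! ds\,e^{-\alpha s}\!\int_{-\infty}^\infty\! du\,\frac{\sqrt{1+u^2}\;j\big(u/\sqrt{1+u^2}\big)}{[1+(u-s)^2]^{3/2}},\tag{13}$$

*where $J_1$ and $Y_1$ are Bessel functions. This plateau decreases strictly with $\alpha$, from $1$ to $1/\ln2-1\approx0.443$.*

The proof is in Appendix D. In the scaling limit, an ideal detector thus recovers more than $0.44$ bit however strong the drive. The Gaussian value at strong drive is about $0.49$.

### 4.4 Model II at any efficiency

**Theorem 7.** *Let $0<\eta\le1$, $\alpha>0$ and $\gamma'=\gamma+2\eta^2/\alpha^2$. All implied constants below are absolute.*

*(a) For all parameters,*

$$j\Big(\frac{2\sqrt\gamma}{1+\sqrt{1+4\gamma}}\Big)\le I_*\le\frac{\gamma'}{1+\gamma'} .\tag{14}$$

*Also, $I_*\ln2=\gamma/2+O(\gamma^2)$ as $\gamma\to0$.*

*(b) As $\gamma\to\infty$,*

$$1-I_*=\frac{\ln^2\gamma}{16\ln2\;\gamma}+O\Big(\frac{\ln\gamma}\gamma\Big).\tag{15}$$

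*(c) As $\alpha\to\infty$ at fixed $\eta$, $I_*\to\Phi_2(\eta)$.*

*(d) As $\eta\to0$, $I_*-\Phi_1(\gamma)\to0$ uniformly in $\alpha$. The same holds as $\alpha\to0$, uniformly in $\eta$.*

The proof is in Appendix E. Parts (a) and (d) show that the small parameter of the Gaussian approximation is $\gamma$ rather than $\eta$. When $\eta\to0$ at fixed $\gamma$, the limit is $\Phi_1(\gamma)$. This function differs from $G$, because (15) is uniform and passes to the limit.

The discrepancy at large $\gamma$ has a simple interpretation. The Gaussian approximation lets the mean signal decay smoothly. An individual qubit instead flips at a random time, and an early flip erases the bit. Early flips are only polynomially rare.

## 5 Initial state recovery from sequential measurements

### 5.1 The Bayes optimal classifier

The same steady states give the optimal accuracy exactly, so Fano's inequality is not needed.

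**Theorem 8.** *In Model I, with $b=1/\eta-1$,*

$$\mathcal A_*=\frac12+\frac{e^{-b/2}}{2b\,K_1(b/2)},\tag{16}$$

*which equals $3/4$ at $\eta=1$. In Model II at $\eta=1$,*

$$\mathcal A_*=\frac12+\frac{\mathbf H_1(\alpha)-Y_1(\alpha)}{\pi\alpha\,[J_1(\alpha)^2+Y_1(\alpha)^2]},\tag{17}$$

*where $\mathbf H_1$ is the Struve function. This decreases strictly from $1$ to $\frac12+\frac1\pi$. In the limits (c) and (d) of Theorem 7, the accuracy is $\frac12+e^{-b}/N_D+o(1)$, with $D=2$ and $D=1$ respectively. Finally, uniformly in $\eta$ as $\gamma\to\infty$,*

$$1-\mathcal A_*=\frac{\ln\gamma}{8\gamma}+O\Big(\frac1\gamma\Big).\tag{18}$$

These statements are proved alongside their information counterparts in Appendices C–E.

As an example, take $\eta=1$ and $\alpha=0.1$, a case plotted in [1]. Equation (17) gives an error of about $0.7\%$. The Gaussian channel has $\gamma=101$ and an error below $10^{-22}$.

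### 5.2 How much of the record to keep

Lema et al. showed that a classifier trained on very long records overfits the late outcomes. Theorem 1 says where the record can be cut. In either model, keeping the first

$$T\ge\frac{2\ln(1/(2\varepsilon))}{\eta\tanh^2x}$$

outcomes lowers the optimal accuracy by at most $\varepsilon$. This rule requires no knowledge of the drive.

## 6 Conclusion

We have replaced the numerical and first-order plateaus of [1] by exact formulas and proved that the discrete models converge to them. The record saturates at least as fast as a rate set by the single-step effects. In the nearly nondemolition regime, the residual error falls only as $\ln\gamma/\gamma$.

We do not have a closed form for Model II when both $\eta<1$ and $\alpha$ take intermediate values. There the plateau is the steady-state average (10) for the planar diffusion (9), and it obeys the bounds (14). Extending Theorem 1 to several qubits would need a replacement for the $2\times2$ identity on which its proof rests.

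## Appendix A. Late time mutual information

We use four standard facts [18]: monotonicity of the fidelity under channels, Uhlmann's theorem, and the Holevo and Helstrom bounds.

### A.1 A contraction for pairs of states

For positive semidefinite $2\times2$ matrices, the fidelity $\mathcal F(A,B)=\|\sqrt A\sqrt B\|_1$ satisfies $\mathcal F^2=\mathrm{Tr}AB+2\sqrt{\det A\det B}$. The adjugate of $B$ is $\mathrm{adj}B=(\mathrm{Tr}B)\mathbb 1-B$. Define $Q\ge0$ by

$$Q(A,B)^2=\mathrm{Tr}A\,\mathrm{Tr}B-\mathcal F(A,B)^2=\mathrm{Tr}(A\,\mathrm{adj}B)-2\sqrt{\det A\det B}.$$

The first expression shows that a channel cannot increase $Q$. The second, together with $(\mathrm{adj}K)K=(\det K)\mathbb 1$, gives

$$Q(KAK^\dagger,KBK^\dagger)=|\det K|\,Q(A,B).$$

If $F_a$ is invertible, then $\Lambda(X)=\mathcal E_a(F_a^{-1/2}XF_a^{-1/2})$ is a channel and $\mathcal E_a(X)=\Lambda(F_a^{1/2}XF_a^{1/2})$. Hence

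$$Q(\mathcal E_aA,\mathcal E_aB)\le\sqrt{\det F_a}\;Q(A,B).\tag{A.1}$$

If $F_a$ is singular, all Kraus operators of $\mathcal E_a$ vanish on its kernel. Then $\mathcal E_aA$ and $\mathcal E_aB$ are multiples of one matrix, the left side is zero, and (A.1) still holds.

Let $A$ and $B$ be the two initial states multiplied by their prior probabilities, so that $Q(A,B)\le\frac12$. Let $A_w$ and $B_w$ be their unnormalized images after a record $w$ of length $T$. Iterating (A.1) and summing gives

$$\sum_wQ(A_w,B_w)\le\tfrac12\kappa^T .\tag{A.2}$$

### A.2 Proof of Theorem 1

The record $w$ has probability $p_w=\mathrm{Tr}(A_w+B_w)$ and posterior $q=\mathrm{Tr}A_w/p_w$. If $q$ is $0$ or $1$, nothing remains to be learned. Otherwise, the later outcomes form a measurement on one of two conditional states.

As in [19], replace these states by purifications whose overlap equals their fidelity. This can only help the observer. The mixture of the purifications has eigenvalues $\lambda$ and $1-\lambda$, with

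$$\lambda(1-\lambda)=Q(A_w,B_w)^2/p_w^2 .$$

By the Holevo bound, the later outcomes carry at most $h(\lambda)$ bits about $S$. Also, $h(\lambda)\le2\sqrt{\lambda(1-\lambda)}$ [20]. The chain rule and (A.2) give

$$I_\infty-I_T\le\sum_w2Q(A_w,B_w)\le\kappa^T .$$

By the Helstrom bound, the final accuracy given $w$ is at most

$$\tfrac12+\tfrac12\sqrt{(2q-1)^2+4\lambda(1-\lambda)}\le\tfrac12+\tfrac12|2q-1|+\sqrt{\lambda(1-\lambda)} .$$

The first two terms on the right are the accuracy at step $T$. Averaging over $w$ proves the second bound in (5). ∎

For the models, $F_a=U^\dagger(\mathbb 1+\sqrt\eta\tanh x\;a\cdot\boldsymbol\sigma)U/(2d)$, which gives (6).

In Model II at $\phi=0$, the outcomes given $S$ are independent, with probabilities $(1\pm\sqrt\eta\tanh x)/2$. Chernoff's theorem gives $(1-\mathcal A_T)^{1/T}\to\kappa$. Here $I_\infty=\mathcal A_\infty=1$, and $1-I_T\ge2(1-\mathcal A_T)$ because $h(p)\ge2\min(p,1-p)$. The base $\kappa$ is therefore attained in both bounds.

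## Appendix B. The adjoint trajectory and its weak measurement limit

### B.1 Proof of Corollary 3

By (3) and (7), $I_T\le\mathbb Ez_T^2$. In Model I, the three components of $\mathbf r_T$ have the same law by symmetry, so $\mathbb Ez_T^2\le\frac13$.

In Model II, an adjoint step measures $Z$, taking $\mathbf r_T$ to $\mathbf r'$, and then rotates by $\phi$. The measurement preserves the conditional mean of $z$, so $\mathbb Ez'^2\ge\mathbb Ez_T^2$.

Add an $X$ component to $\mathbf r'$ to make it a unit vector. Then $\sqrt{1-z'^2}$ and $\sqrt{1-z_{T+1}^2}$ are the sines of its angles with two lines that meet at angle $\phi$. The sine of the angle between lines obeys the triangle inequality, so

$$|\sin\phi|\le\sqrt{1-z'^2}+\sqrt{1-z_{T+1}^2}.$$

This is a known qubit uncertainty relation [21]. Taking $L^2$ norms gives

$$|\sin\phi|\le\sqrt{1-I_T}+\sqrt{1-I_{T+1}}\le2\sqrt{1-I_T}.\qquad∎$$

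### B.2 Proof of Theorem 4

Expanding (2), uniformly over states,

$$2d\,\mathcal E_a^*(\rho)=\rho+\tfrac12\sqrt\eta\,x\,\{a\cdot\boldsymbol\sigma,\rho\}+O(x^2).$$

Outcome $a$ therefore has probability $(1+O(x))/(2d)$ and changes the Bloch vector by

$$\Delta\mathbf r=\sqrt\eta\,x\,[a-(a\cdot\mathbf r)\mathbf r]+O(x^2).$$

Summing over outcomes, and letting $e_i$ run over the measured axes,

$$\mathbb E[\Delta\mathbf r\,\Delta\mathbf r^{\mathsf T}\,|\,\mathbf r]=4\eta\,\Delta t\sum_i(e_i-r_i\mathbf r)(e_i-r_i\mathbf r)^{\mathsf T}+O(x^3).$$

The mean step is given by the channel $\sum_a\mathcal E_a^*$.

- In Model I it multiplies $\mathbf r$ by $(1+2\,\mathrm{sech}\,x)/3=1-4\Delta t+O(x^4)$.
- In Model II it multiplies the transverse components by $\mathrm{sech}\,x=1-2\Delta t+O(x^4)$ and then rotates by $\phi=2\alpha\Delta t$.

The jumps thus tend to zero uniformly, and the drift and covariance per unit time converge uniformly to those of (8) and (9). The limiting coefficients are Lipschitz on the ball. Under these conditions the chain converges weakly to the diffusion [22, Theorem 7.4.1]. Since $j$ is continuous, Lemma 2 gives $I_{\lfloor t/\Delta t\rfloor}\to f(t)$ for each finite $t$.

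Next, $\kappa^{\lfloor t/\Delta t\rfloor}\to e^{-2d\eta t}$. Theorem 1 then gives $0\le f(\infty)-f(t)\le e^{-2d\eta t}$, and also

$$\limsup_{x\to0}|I_\infty-f(\infty)|\le e^{-2d\eta t}\quad\text{for every }t.$$

So convergence holds at $t=\infty$ too. Monotone functions that converge pointwise to a continuous function on the compact interval $[0,\infty]$ converge uniformly. The argument for the accuracy is identical. ∎

## Appendix C. Isotropic steady states

### C.1 The radial equation

**Lemma C.** *Let $D\in\{1,2,3\}$ and $b\ge0$. Suppose that a probability law $\nu$ on $[0,1]$ satisfies*

$$\int\Big\{\big[(D-1)(1-u)+(1-u)^2-2bu\big]g'(u)+2u(1-u)^2g''(u)\Big\}\,d\nu=0\tag{C.1}$$

*for all $g\in C^2[0,1]$. If $b=0$, then $\nu=\delta_1$. If $b>0$, then $\nu$ is the law of $u=r^2$ under the density proportional to*

$$(1-r^2)^{-(D+3)/2}e^{-b/(1-r^2)}\tag{C.2}$$

*on the unit ball of $\mathbb R^D$.*

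*Proof.* Write the integrand as $Bg'+Cg''$. Taking $g'$ with compact support in $(0,1)$ gives $(C\nu)'=B\nu$ there, in the sense of distributions. So on $(0,1)$ the law has a density that is a constant multiple of

$$p(u)=u^{D/2-1}(1-u)^{-(D+3)/2}e^{-b/(1-u)} .$$

If $b=0$, this function is not integrable, so the constant is zero. If $b>0$, then $Cp$ vanishes at both ends, and integration by parts shows that this part of $\nu$ satisfies (C.1) by itself.

In both cases the atoms must satisfy $D\,\nu(\{0\})\,g'(0)=2b\,\nu(\{1\})\,g'(1)$ for all $g$. Hence there is no atom at $0$, and there is none at $1$ if $b>0$. ∎

### C.2 The law of $z$

Set $z=\tanh\beta$, and write the other coordinates as $w\,\mathrm{sech}\beta/\sqrt{1+|w|^2}$ with $w\in\mathbb R^{D-1}$. Then

$$1-r^2=\frac{\mathrm{sech}^2\beta}{1+|w|^2},\qquad d^Dr=\frac{\mathrm{sech}^{D+1}\beta}{(1+|w|^2)^{(D+1)/2}}\,dw\,d\beta .$$

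The density (C.2) becomes $\cosh^2\beta\,(1+|w|^2)\,e^{-b\cosh^2\beta\,(1+|w|^2)}$. The Gaussian integral over $w$ gives (11). For $b=0$ and $D=2,3$, Eq. (11) is the law of $\beta$ for a uniform point on the circle or sphere.

The constants $N_1$ and $N_3$ follow from

$$\int_{-\infty}^\infty\cosh(2n\beta)\,e^{-b\cosh^2\beta}d\beta=e^{-b/2}K_n(b/2),\qquad n=0,1 .$$

For $N_3$, first integrate the $\mathrm{sech}^2\beta$ term by parts. For $N_2$, substitute $s=\sinh\beta$ and use $\int_{\mathbb R}e^{-b(1+s^2)}(1+s^2)^{-1}ds=\pi\,\mathrm{erfc}\sqrt b$.

Since $N_D\,p_D\tanh\beta=-\frac{d}{d\beta}\big[\cosh^{1-D}\beta\;e^{-b\cosh^2\beta}\big]$, we also have

$$\int|\tanh\beta|\,p_D\,d\beta=2e^{-b}/N_D .\tag{C.3}$$

At $b=0$, use $j(\tanh\beta)\ln2=\beta\tanh\beta-\ln\cosh\beta$. Integration by parts gives the first term the average $\frac12$ for $D=3$ and $1$ for $D=2$. The second term is $\frac12\ln(1-z^2)$, with average $\ln2-1$ and $-\ln2$ respectively. Thus

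$$\Phi_3(\tfrac12)=1-\frac1{2\ln2},\qquad\Phi_2(1)=\frac1{\ln2}-1 .$$

### C.3 Application to Model I

Itô's formula for (8), with $u=r^2$, gives

$$\mathcal Lg(u)=\big[-8u+4\eta\big(2+(1-u)^2\big)\big]g'+8\eta\,u(1-u)^2g'' .$$

This is $4\eta$ times the integrand of (C.1) with $D=3$ and $b=1/\eta-1$. Since $\mu$ is rotation invariant, $\beta$ has density $p_3$. Equations (10) and (C.3) prove Theorem 5 and (16). ∎

## Appendix D. Model II at unit efficiency

### D.1 The steady state

For any $\eta$ and $r^2=y^2+z^2$, Eq. (9) gives

$$\mathcal Lg(r^2)=\big[-4y^2+4\eta(1-2z^2+z^2r^2)\big]g'+8\eta z^2(1-r^2)^2g'' .\tag{D.1}$$

At $\eta=1$ this yields $\mathcal L(1-r^2)=-4(1-z^2)(1-r^2)\le-4(1-r^2)^2$. By (10), $\mu$ is supported on the unit circle. With $z=\cos\theta$ and $y=\sin\theta$, the generator there is

$$\mathcal L=(2\alpha-\sin2\theta)\,\partial_\theta+2\sin^2\theta\,\partial_\theta^2 .$$

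There are no atoms at the poles. To see this, take for $g'$ a bump of height one and width $\varepsilon$ at a pole, minus its mean. Then $\sin^2\theta\,g''=O(\varepsilon)$, and (10) tends to $2\alpha\,\mu(\{\text{pole}\})=0$ as $\varepsilon\to0$.

On $(0,\pi)$, Eq. (10) shows that $\mu$ has a smooth density $p$ with constant current $c$:

$$2(p\sin^2\theta)'-(2\alpha-\sin2\theta)\,p=-c .$$

Put $u=\cot\theta$, $q=p\sin^3\theta$ and $k(u)=(1+u^2)^{-3/2}$. The equation becomes $dq/du+\alpha q=\frac c2k$, and the density of $u$ is $q\sqrt{1+u^2}$. The homogeneous solution $e^{-\alpha u}$ is not integrable. Therefore the density of $u$ is proportional to

$$\sqrt{1+u^2}\int_0^\infty e^{-\alpha s}k(u-s)\,ds,\qquad\text{with}\quad |z|=\frac{|u|}{\sqrt{1+u^2}} .\tag{D.2}$$

The other half of the circle gives the same law of $|z|$, by symmetry.

### D.2 Normalization and accuracy

Let $B(s)=\int\sqrt{1+u^2}\,k(u-s)\,du$. Returning to $\theta$,

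$$B(s)=\int_0^\pi\big[\sin^2\theta+(\cos\theta-s\sin\theta)^2\big]^{-3/2}d\theta=\pi P_{1/2}(1+s^2/2).$$

Here the quadratic form has determinant $1$ and trace $2+s^2$. The last equality is Laplace's integral for the Legendre function $P_{-3/2}=P_{1/2}$.

We use three classical integrals [23]:

$$J_1(\alpha)^2+Y_1(\alpha)^2=\frac8{\pi^2}\int_0^\infty K_0(2\alpha\sinh t)\cosh2t\,dt,\qquad K_0(\alpha a)=\int_a^\infty\frac{e^{-\alpha s}\,ds}{\sqrt{s^2-a^2}},$$

$$\int_0^{\mathrm{arsinh}(s/2)}\frac{\cosh2t\,dt}{\sqrt{s^2-4\sinh^2t}}=\frac\pi4P_{1/2}(1+s^2/2).$$

Insert the second into the first, exchange the order of integration, and apply the third. The result is

$$\int_0^\infty e^{-\alpha s}B(s)\,ds=\frac{\pi^2}2\big[J_1(\alpha)^2+Y_1(\alpha)^2\big].$$

This normalizes (D.2) and proves (13).

Next, $\int|u|\,k(u-s)\,du=2\sqrt{1+s^2}$, since both sides are even, equal $2$ at $s=0$, and have second derivative $2k$. The Struve integral [23]

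$$\int_0^\infty e^{-\alpha s}\sqrt{1+s^2}\,ds=\frac{\pi}{2\alpha}\big[\mathbf H_1(\alpha)-Y_1(\alpha)\big]$$

then gives (17).

### D.3 Monotonicity in the drive

With $u=\sinh\beta$ and $\beta\ge0$, define two even functions of $u$:

$$\ell_1=\tfrac12(1-|z|)\sqrt{1+u^2}=\tfrac12e^{-\beta},$$

$$\ell_2=(1-j(z))\sqrt{1+u^2}=\frac{\cosh\beta\,\ln(2\cosh\beta)-\beta\sinh\beta}{\ln2}.$$

Both are nonincreasing in $|u|$. For the second, this follows from

$$\ln2\,\frac{d\ell_2}{d\beta}=\sinh\beta\,\ln(1+e^{-2\beta})-\beta e^{-\beta}\le e^{-\beta}\Big(\frac{1-e^{-2\beta}}2-\beta\Big)\le0 .$$

Even functions that are nonincreasing in $|u|$ are mixtures of indicators of centred intervals, so this class is closed under convolution. Hence $\ell_i*k$ is positive and nonincreasing for $s\ge0$. On the other hand, $B$ is even with $B''=k*k>0$, so it increases strictly for $s\ge0$. The ratio $R_i=(\ell_i*k)/B$ therefore decreases strictly.

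By (D.2), $1-\mathcal A_*$ and $1-I_*$ are the averages of $R_1$ and $R_2$ under the weight proportional to $e^{-\alpha s}B(s)$. Their derivatives in $\alpha$ are $-\mathrm{Cov}(s,R_i)>0$. The limits $\alpha\to0$ and $\alpha\to\infty$ follow from Appendices E.2 and E.3, together with C.2. ∎

## Appendix E. Model II with inefficient measurements

The generator of (9) is $\mathcal L=\mathcal L_0+2\eta\sum_{i,k}v_iv_k\partial_i\partial_k$, where

$$\mathcal L_0=-2\alpha y\,\partial_z+(2\alpha z-2y)\,\partial_y,\qquad v_y=-yz,\quad v_z=1-z^2 .$$

Since $y^2\le1-z^2$, we have $v_y^2+v_z^2\le v_z\le1$.

### E.1 Bounds for all parameters

Apply (10) to $z^2$, $r^2$, $yz$ and $z^2/2-z^4/4$, in that order:

$$\alpha\langle yz\rangle=\eta\langle v_z^2\rangle,\qquad\langle y^2\rangle=\eta\langle v_y^2+v_z^2\rangle,$$

$$\alpha\langle z^2-y^2\rangle=\langle yz\rangle+2\eta\langle yzv_z\rangle,\qquad\alpha\langle yzv_z\rangle=\eta\langle v_z^2(1-3z^2)\rangle .$$

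Combining these gives two forms of one exact sum rule:

$$\langle z^2\rangle=\eta\langle v_z^2\rangle+\eta\big\langle(v_z/\alpha+yz)^2\big\rangle=\eta\langle v_y^2+v_z^2\rangle+\frac\eta{\alpha^2}\big\langle v_z^2(1+2\eta-6\eta z^2)\big\rangle .$$

Let $n=\langle v_z\rangle=1-\langle z^2\rangle$. The first form, Jensen's inequality and $\langle yz\rangle\ge0$ give $1-n\ge\gamma n^2$. The second gives $1-n\le\gamma'n$. Hence

$$\frac{4\gamma}{(1+\sqrt{1+4\gamma})^2}\le\langle z^2\rangle\le\frac{\gamma'}{1+\gamma'} .$$

The properties of $j$ stated after (3) now give (14).

Since $\gamma'\le\gamma+2\gamma^2$, we also have $\langle z^2\rangle=\gamma+O(\gamma^2)$. To bound the fourth moment, take $V=r^2-c\,yz$ with $c=\alpha/(1+\alpha^2)$. Then $\frac34r^2\le V\le\frac54r^2$ and $\alpha c=\eta/\gamma$. Using $2|yz|\le\alpha z^2+y^2/\alpha$,

$$\mathcal L_0V\le-(4-2\alpha c-c/\alpha)\,y^2-\alpha c\,z^2\le-(\eta/\gamma)\,r^2 .$$

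Thus $\mathcal LV^2\le-\frac32(\eta/\gamma)r^4+C\eta r^2$ for an absolute constant $C$. Averaging gives $\langle r^4\rangle\le C\gamma\langle r^2\rangle\le C\gamma\langle r^4\rangle^{1/2}$, so $\langle z^4\rangle=O(\gamma^2)$. With (3), this completes Theorem 7(a). ∎

### E.2 Large signal-to-noise ratio

**The slow coordinate.** Suppose $\alpha<\frac12$, which holds whenever $\gamma>5$. Define $\chi\in(0,\pi/4)$ by $\sin2\chi=2\alpha$, and set

$$\zeta=z\cos\chi-y\sin\chi,\qquad\zeta_\perp=z\sin\chi+y\cos\chi .$$

Substitution in (9) gives

$$d\zeta=-2\sin^2\!\chi\;\zeta\,dt+2\sqrt\eta\cos\chi\;\varsigma\,dW,\qquad\varsigma=1-\zeta^2-\zeta\zeta_\perp\tan\chi .$$

With $\epsilon=\tan^2\chi/\eta$, Eq. (10) becomes

$$\langle\varsigma^2g''(\zeta)\rangle=\epsilon\,\langle\zeta g'(\zeta)\rangle .\tag{E.1}$$

Two estimates make the analysis uniform in $\eta$:

$$|\varsigma-(1-\zeta^2)|\le\tan\chi\sqrt{1-\zeta^2}\le\sqrt{\epsilon(1-\zeta^2)},\qquad \gamma-\frac1\epsilon=\eta\,(3+\tan^2\chi)\le4 .\tag{E.2}$$

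**Its distribution.** In (E.1), take $g''(\zeta)=\psi(|\zeta|)$ and $g'(0)=0$, with $\psi$ any continuous function. In terms of $\delta=1-|\zeta|$, this gives an equality of measures on $[0,1]$:

$$\langle\varsigma^2;\ \delta\in ds\rangle=\epsilon\,m(s)\,ds,\qquad m(s)=\langle1-\delta;\ \delta<s\rangle\le1 .$$

For $\delta\ge4\epsilon$, Eq. (E.2) gives $|\varsigma/(1-\zeta^2)-1|\le\sqrt{\epsilon/\delta}\le\frac12$. So $\delta$ has a density on $[4\epsilon,1]$, namely

$$p(s)=\frac{\epsilon\,m(s)}{s^2(2-s)^2}\big[1+O(\sqrt{\epsilon/s})\big],\qquad\text{and}\quad p(s)\le\frac{4\epsilon}{s^2}.$$

It follows that $\Pr[\delta\ge s]\le4\epsilon/s$ for every $s>0$, the case $s\le4\epsilon$ being trivial. This in turn gives $m(s)\ge1-s-4\epsilon/s$. Therefore

$$p(s)=\frac\epsilon{4s^2}\big[1+O\big(s+\sqrt{\epsilon/s}\big)\big],\qquad4\epsilon\le s\le1 .\tag{E.3}$$

The region $\delta<4\epsilon$ contributes $O(\epsilon)$ to $\langle\delta\rangle$ and $O(\epsilon\ln\frac1\epsilon)$ to $\langle h(\delta/2)\rangle$. Using $h(s/2)=\frac s2\log_2\frac1s+O(s)$ and integrating (E.3),

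$$\frac{\langle\delta\rangle}2=\frac\epsilon8\ln\frac1\epsilon+O(\epsilon),\qquad\langle h(\delta/2)\rangle=\frac{\epsilon}{16\ln2}\ln^2\frac1\epsilon+O\Big(\epsilon\ln\frac1\epsilon\Big).\tag{E.4}$$

**Returning to $z$.** We have $|z-\zeta|\le1-\cos\chi+|\zeta_\perp|\sin\chi\le\epsilon+\sqrt{2\epsilon\delta}$. The tail bound gives $\langle\sqrt\delta\rangle\le4\sqrt\epsilon$, so $\langle|z-\zeta|\rangle=O(\epsilon)$.

By concavity, $|h(p)-h(q)|\le h(|p-q|)$. Jensen's inequality then gives $\langle|j(z)-j(\zeta)|\rangle=O(\epsilon\ln\frac1\epsilon)$. Replacing $\zeta$ by $z$ thus changes (E.4) only within its error terms. Since $1/\epsilon=\gamma+O(1)$, this proves (15) and (18). ∎

### E.3 Strong drive

Fix $\eta$, and let $\mu_*$ be a weak limit point of the laws $\mu$ as $\alpha\to\infty$. Dividing (10) by $\alpha$ shows that $(z\partial_y-y\partial_z)g$ has zero mean under $\mu_*$ for all smooth $g$. So $\mu_*$ is rotation invariant.

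Expression (D.1) does not contain $\alpha$, so it also has zero mean under $\mu_*$. Averaging over angles replaces both $y^2$ and $z^2$ by $r^2/2$. The result is $2\eta$ times the integrand of (C.1), with $D=2$ and $2b=1/\eta-1$. Lemma C identifies $\mu_*$ uniquely. This proves Theorem 7(c), and (C.3) gives the accuracy. ∎

### E.4 Low efficiency or weak drive

Take any sequence of parameters with $\min(\eta,\alpha)\to0$. Pass to a subsequence along which $\gamma\to\gamma_*\in[0,\infty]$ and $\mu$ converges weakly. There are three cases.

- If $\gamma_*=0$, then $|z|\to0$ in probability by E.1. The same is true under $p_1$ as $b\to\infty$.
- If $\gamma_*=\infty$, then $|z|\to1$ in probability by E.2. The same is true under $p_1$ as $b\to0$, because $N_1\to2$ and the mass on any bounded interval is $O(b)$.
- If $0<\gamma_*<\infty$, then (4) forces both $\eta\to0$ and $\alpha\to0$. By (E.2), $\epsilon\to1/\gamma_*$, while $\zeta\to z$ and $\varsigma\to1-z^2$ uniformly on the disc. The limit of (E.1), applied to functions of $u=z^2$, is (C.1) with $D=1$ and $b=1/(2\gamma_*)$. Lemma C identifies the limiting law of $|z|$.

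In each case $I_*-\Phi_1(\gamma)\to0$ and $\mathcal A_*-\frac12-e^{-b}/N_1\to0$. The sequence was arbitrary, so the convergence is uniform. This proves Theorem 7(d) and completes Theorem 8. ∎
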